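\documentclass[prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Esc}{\mathcal{S}}
\newcommand{\Turn}{\mathcal{T}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Initial Conditions of Inflation in Spatially Curved Bianchi Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a normalisable measure on the initial conditions of inflation in homogeneous universes that are neither flat nor isotropic. By treating the structure constants as momenta in an Eisenhart lift, we describe all Bianchi class~A models, with any number of scalar fields, as null geodesics of one manifold. The resulting measure has a closed form and extends Finn's measure for Bianchi~I. We then combine it with the full equations of motion. For a single field with a potential growing as $|\vp|^p$, $p>2$, we derive the exact large-$N$ behaviour of the probability of $N$ e-foldings. Curvature multiplies this probability by a constant $q$ that is independent of the potential, with $0.30<q<0.91$. For quadratic and plateau potentials the probability instead tends to $q$, up to exponentially small terms, as the field range is enlarged. Finally, we show that even when inflation is rare, almost every sufficiently flat universe has inflated. For a quartic potential, sixty e-foldings have probability between $3\times10^{-30}$ and $6\times10^{-29}$, yet over $99\%$ of the universes flat enough to solve the flatness problem have inflated by at least thirty.
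\end{abstract}

\maketitle

\section{Introduction}
Inflation~\cite{Guth,Linde,AS} was proposed to explain why the Universe is so large, smooth and flat. Whether it succeeds is a question of relative likelihood: is a flat universe more likely to have inflated, or to have been born flat? An answer requires a finite measure on initial conditions, and that measure must include universes that are curved.

Curvature is a long-standing obstacle here. The canonical measure on Friedmann--Robertson--Walker (FRW) universes~\cite{GHS} diverges in the flat limit, which leaves the probability of inflation ambiguous~\cite{HP,SW}. Finite answers have been obtained by choosing data on a surface of fixed density~\cite{BGKZ,BIKS}, by identifying all nearly flat universes~\cite{GT}, by keeping only nonsingular solutions~\cite{Page}, or by removing the scale factor from the phase space~\cite{RC,Sloan}. Their verdicts on inflation differ widely.

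Finn and Karamitsos~\cite{F18} (hereafter F18) took a different route. They applied the Eisenhart lift~\cite{Eisenhart,FKP} to a flat FRW universe and used the volume of the lifted phase space, with its redundant directions integrated out. This is finite whenever $\int d\vp/\sqrt V$ is. Finn~\cite{F19} (hereafter F19) extended the construction to Bianchi~I and argued that inflation remains finely tuned. Both works treat a single field and assume exact spatial flatness, so neither can compare inflation with the tuning it is meant to remove.

In this paper we drop both assumptions. We obtain a measure, Eq.~\eqref{eq:measure}, on the whole of Bianchi class~A, whose generic members are the curved types VIII and IX. For one field it is finite for exactly the same potentials as in F19. We then derive the probability of inflation, Eqs.~\eqref{eq:generic} and~\eqref{eq:tail}, without assuming slow roll. Lastly, in Eq.~\eqref{eq:posterior}, we answer the question posed above. We set the reduced Planck mass to one.

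\section{The Eisenhart Lift}
We need a form of the lift in which several couplings become momenta, as in Cariglia and Gibbons' treatment of the Toda chain~\cite{CG}. Suppose that a potential is a quadratic form in some constants $c_a$,
\begin{equation}
\L=\hf m_{ij}(\bm q)\dot q^i\dot q^j-\hf U^{ab}(\bm q)c_ac_b,\label{eq:original}
\end{equation}
where $U^{ab}$ is invertible but need not be positive. We introduce one coordinate $\psi^a$ for each constant and define
\begin{equation}
\L'=\hf m_{ij}\dot q^i\dot q^j+\hf(U^{-1})_{ab}\dot\psi^a\dot\psi^b.\label{eq:lift}
\end{equation}
The Hamiltonian of~\eqref{eq:lift} is that of~\eqref{eq:original} with $c_a$ replaced by the momentum conjugate to $\psi^a$. These momenta are conserved, because the $\psi^a$ are cyclic. The geodesics of~\eqref{eq:lift} therefore project onto the solutions of~\eqref{eq:original}, for all values of the constants at once.

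\section{Inflation in a Bianchi Class A Universe}
We consider Einstein gravity minimally coupled to $n$ scalar fields $\vp^I$. The fields take values in a complete Riemannian manifold with metric $k_{IJ}$ and have a $C^2$ potential with $\Lambda\equiv\inf V>0$. A class~A spacetime~\cite{EM,WE} has line element
\begin{equation}
ds^2=dt^2-\sum_{i=1}^3a_i^2(t)(\varpi^i)^2,
\end{equation}
where $d\varpi^1=-c_1\varpi^2\wedge\varpi^3$ and cyclically. The model is of type IX if the $c_i$ are nonzero and share a sign, and of type VIII if they are nonzero and do not. Types I, II, VI$_0$ and VII$_0$ have $c_1c_2c_3=0$.

Let $a^3=a_1a_2a_3$, $H_i=\dot a_i/a_i$ and $C_i=c_ia_i^2/a^3$. The scalar curvature of a spatial slice is
\begin{equation}
R=\hf\Big(\sum_iC_i\Big)^2-\sum_iC_i^2.\label{eq:R}
\end{equation}
In class~A the reduced action gives the correct field equations~\cite{MT}. Its Lagrangian is
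\begin{equation}
\L=a^3\Big[-\sum_{i<j}H_iH_j+\hf|\dot\vp|^2-V+\hf R\Big].\label{eq:L}
\end{equation}

Lifting $V-R/2$ with a single coordinate would give a metric that is singular wherever $V=R/2$. Instead we use the fact that $R$ is a nondegenerate quadratic form in the $c_i$: the matrix $\delta_{ij}-\hf$ has inverse $\delta_{ij}-1$.\footnote{Structure constants also appear as momenta of dual fields in the $E_{10}$ model of~\cite{DHN}.} We assign a coordinate $\psi_i$ to each $c_i$, and a coordinate $\chi$ with momentum $\pm\sqrt2$ to $V$. Equation~\eqref{eq:lift} then gives
\begin{equation}
\L'=a^3\Big[-\sum_{i<j}(H_iH_j+X_iX_j)+\hf|\dot\vp|^2+\hf w^2\Big],
\end{equation}
where $X_i=\dot\psi_i/a_i^2$ and $w=\dot\chi/(a^3\sqrt V)$.

We separate the traces by writing $H_i=H+\sigma_i$ and $X_i=-B+\nu_i$, with $\sum\sigma_i=\sum\nu_i=0$. Thus $\sigma$ and $\nu$ each lie in a Euclidean plane, and
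\begin{equation}
\L'=\frac{a^3}{2}\Big[|\sigma|^2+|\nu|^2+|\dot\vp|^2+w^2-6H^2-6B^2\Big].\label{eq:lifted}
\end{equation}
This is $\hf G_{AB}\dot\phi^A\dot\phi^B$ for a metric of signature $(2,n+5)$ on the space with coordinates $\phi^A=\{a_i,\psi_i,\vp^I,\chi\}$. The relation $c_i=\partial\L'/\partial\dot\psi_i$ becomes
\begin{equation}
C_i=2B+\nu_i,\qquad R=6B^2-|\nu|^2.\label{eq:C}
\end{equation}
The Hamiltonian constraint is $\Ham=\L'=0$. Every class~A solution is therefore a null geodesic of $G_{AB}$, and its Bianchi type is fixed by its initial direction. The affine parameter is proper time when it is scaled so that $w^2=2V$.

\section{A Measure on Initial Conditions}
We adopt the prescription of F18 and F19. The tangent bundle is given the Sasaki metric~\cite{Sasaki}
\begin{equation}
G_{AB}\,d\phi^Ad\phi^B+G_{AB}\,\nabla\dot\phi^A\,\nabla\dot\phi^B,
\end{equation}
where $\nabla\dot\phi^A=d\dot\phi^A+\Gamma^A_{BC}\dot\phi^Bd\phi^C$. One takes the volume induced on the surface $\Ham=\epsilon$, integrates out the redundant variables, normalises, and lets $\epsilon\to0$.

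The induced volume can be found without evaluating a determinant. Since $d\Ham=G_{AB}\dot\phi^A\nabla\dot\phi^B$, the squared Sasaki norm of $d\Ham$ is $2\Ham$, which is constant on the surface. The coarea formula then gives
\begin{equation}
d\widetilde\Omega(\epsilon)=\sqrt{2|\epsilon|}\;\delta(\Ham-\epsilon)\sqrt{|\det G|}\,d^{n+7}\phi\,d^{n+7}v,\label{eq:coarea}
\end{equation}
where $v$ denotes the components of $\dot\phi$ in an orthonormal frame. The prefactor cancels on normalisation.

The redundancies are shifts of $\chi$ and $\psi_i$, a common rescaling of all velocities, and the three dilations
\begin{equation}
a_i\to ca_i,\qquad\psi_i\to c^2\psi_i,\qquad\chi\to c\chi.\label{eq:dilation}
\end{equation}
Each dilation multiplies $\L'$ by $c$ and leaves every $H_j$ and $C_j$ unchanged. Curvature breaks these dilations in~\eqref{eq:L}, but the lift restores them. This is why the flat limit causes no divergence below.

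To isolate the rescaling of velocities we write
\begin{equation}
\sqrt6\,(H,B)=\rho_-(\cos\theta,\sin\theta),\quad
(\sigma,\nu,\dot\vp,w)=\rho_+\bm e,
\end{equation}
with $\bm e$ on the unit sphere $S^{n+4}$. As in F19 we keep expanding universes, so $|\theta|<\pi/2$, and take the redundant radial variable to be the Euclidean length $\rho=(\rho_+^2+\rho_-^2)^{1/2}$. Up to factors that depend only on the $a_i$, Eq.~\eqref{eq:lifted} gives
\begin{align}
\sqrt{|\det G|}&\propto\sqrt{\det k/V},\\
\delta(\Ham)\,d^{n+7}v&\propto\delta(\rho_+^2-\rho_-^2)\,\rho_-d\rho_-\,\rho_+^{n+4}d\rho_+\,d\theta\,d\bm e\nonumber\\
&\propto\rho^{n+4}d\rho\,d\theta\,d\bm e,
\end{align}
where $d\bm e$ is the uniform probability measure on the sphere. The integrals over $a_i$, $\psi_i$, $\chi$ and $\rho$ factor out and cancel. We arrive at our central result,
\begin{equation}
dP=\frac1\N\sqrt{\frac{\det k}{V}}\,d^n\vp\;\frac{d\theta}{\pi}\,d\bm e,\label{eq:measure}
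\end{equation}
where
\begin{equation}
\N=\int\sqrt{\frac{\det k}{V}}\,d^n\vp.
\end{equation}
The angles $\omega=(\theta,\bm e)$ have finite range, so curvature places no new condition on normalisability.

To recover the physical data we impose $w^2=2V$. If $y$ is the modulus of the last component of $\bm e$, then
\begin{equation}
\begin{gathered}
(H,B)=D(\cos\theta,\sin\theta),\\
(\sigma,\nu,\dot\vp,w)=\sqrt6\,D\bm e,\qquad D=\frac{\sqrt{V/3}}{y}.
\end{gathered}\label{eq:data}
\end{equation}

As a check, we omit the $\psi_i$ and set $n=1$. The same steps give $d\vp/\sqrt V$ times the uniform measure on $S^3$. In the angles of F19 one has $|\sigma|^2/6H^2=\tan^2\gamma$, and that uniform measure is proportional to $d(\tan^2\gamma)\,d\delta\,d\beta$. This reproduces the weight $\sin\gamma/\cos^3\gamma$ found there.

Two comments are in order. First, the diagonal ansatz introduces no bias. For general symmetric matrices $C$ and $\sigma$, the volume $d^6C$ contains the factor $\prod_{i<j}|C_i-C_j|$. This is cancelled when the momentum constraint $\delta^3([C,\sigma])$ is integrated over the off-diagonal shear. Second, the choice of redundant variables is part of the definition of the measure, just as in F18 and F19. Cutting off $f(\vp,\omega)\rho$ instead of $\rho$ would multiply~\eqref{eq:measure} by $f^{-n-5}$, an ambiguity of the kind discussed in~\cite{SW}. We have kept their choice.

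For one field the distribution of geometries is explicit. The vector $\bm e\in S^5$ has components in the three planes of $\sigma$, $\nu$ and $(\dot\vp,w)$. Their squared lengths are uniform on the triangle $u_\sigma+u_\nu+u_\vp=1$, so each satisfies $P(u>t)=(1-t)^2$. Their polar angles $\delta$, $\vartheta$ and $\beta$ are uniform and independent. Writing $K=\hf|\dot\vp|^2$ and $E=K+V$, we have
\begin{equation}
\frac{C_j}{2D}=\sin\theta+\sqrt{u_\nu}\cos\Big(\vartheta+\frac{2\pi j}{3}\Big),\quad E=\frac{V}{\sin^2\beta}.\label{eq:angles}
\end{equation}
Since $R=6D^2(\sin^2\theta-u_\nu)$, the curvature is negative with probability $\langle\cos^4\theta\rangle=3/8$. Almost every universe is of type VIII or IX, and requiring the $C_j$ to have mixed signs gives
\begin{align}
P_{\rm VIII}&=\frac6{\pi^2}\int_0^{\pi/3}\!d\vartheta\int_0^{\pi/2-\vartheta}\!d\theta\,\Big(1-\frac{\sin^2\theta}{\cos^2\vartheta}\Big)^2\nonumber\\
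&=\frac23-\frac{\sqrt3}{4\pi}-\frac9{4\pi^2}=0.3008\ldots\label{eq:PVIII}
\end{align}
A typical initial state is thus strongly curved.

\section{Escaping Recollapse}\label{sec:escape}
A curved universe may recollapse before it can inflate. To see how often this happens we use the equations of motion~\cite{WE}
\begin{equation}
\begin{gathered}
\dot C_i=(2\sigma_i-H)C_i,\qquad\dot\sigma_i=-3H\sigma_i-\hat R_i,\\
\dot H+H^2=\tfrac13(V-2K-|\sigma|^2),\qquad\dot E=-6HK,
\end{gathered}\label{eq:eom}
\end{equation}
where $\hat R_i(C)$ is the trace-free spatial Ricci tensor. The constraint reads
\begin{equation}
Z\equiv3H^2-E=\hf|\sigma|^2-\hf R.\label{eq:Z}
\end{equation}
A subscript $0$ will denote an initial value, and $D$ and $y$ always refer to the initial data.

We define the curvature radius $L=|C_1C_2C_3|^{-1/3}$, which is proportional to $a$. Let $\kappa=1/(4L^2)$ in type IX and $\kappa=0$ otherwise. We shall use the inequality
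\begin{equation}
R\le6\kappa,\label{eq:wald}
\end{equation}
which underlies Wald's no-hair theorem~\cite{Wald}. In type IX it follows from Schur's inequality for the numbers $|C_i|^{2/3}$ and the arithmetic--geometric mean inequality. In the other types it follows from $2R=4C_1C_2-(C_1+C_2-C_3)^2$, with the labels chosen so that $C_1C_2\le0$. The mean inequality also gives $\kappa\le B^2$.

Equations~\eqref{eq:eom} imply $\dot Z=-2H(Z+|\sigma|^2)$. While $H>0$, the quantity $W=Z+6\kappa$ therefore obeys
\begin{equation}
|Z|\le W,\qquad|\sigma|^2\le2W,\qquad\dot W\le-2HW,\label{eq:W}
\end{equation}
with $W_0<6D^2$. In particular $H$, $\sigma$ and $K$ stay bounded, so the solution continues for as long as it expands.

Now consider the \emph{frozen} system, in which $V$ is constant and the field space is $\mathbb R^n$. In units with $V=1$ its solution depends only on $\omega$. Let $\Esc$ be the set of $\omega$ for which $H$ stays positive and $a\to\infty$. Let $\Turn$ be the set for which $H$ has a first zero, with $\dot H<0$ there. We shall show that the two remaining possibilities have probability zero.

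The first is that $H$ and $\dot H$ vanish together. These conditions define a submanifold of codimension two in the constraint surface, so the orbits through it form a null set.

The second is that $H$ stays positive while $a$ stays bounded. This requires type IX, since otherwise $3H^2\ge V$. Off the constraint surface, $g=Z-\hf|\sigma|^2+\hf R$ satisfies $\dot g=-2Hg$, and the flow in $(H,\sigma,C,\dot\vp)$ has divergence $-(3n+11)H$. The measure
\begin{equation}
d\mu=L^{3n+9}\,\delta(g)\,dH\,d^2\sigma\,d^3C\,d^n\dot\vp
\end{equation}
is therefore conserved. For $H>0$ it has the same null sets as $d\theta\,d\bm e$.

Let $A_M$ be the set of type IX data whose entire future satisfies $0<H\le M$ and $1/M\le L\le M$. On $A_M$, Eqs.~\eqref{eq:Z} and~\eqref{eq:wald} bound $\dot\vp$ and $R$, and the integral of $\delta(g)$ over $\sigma$ is at most $2\pi$. Taking $C_1\ge C_2\ge C_3>0$ and $\Delta=C_1-C_2$, we have
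\begin{equation}
2R=-\Delta^2+2C_3\Delta+4C_2C_3-C_3^2.
\end{equation}
Here $C_3\le M$ and $C_2C_3\le M^2$, so $\Delta$ is bounded. Moreover $C_3\le\min(C_2,M^3/C_2^2)$, which is integrable in $C_2$. Thus $\mu(A_M)$ is finite. The flow maps $A_M$ into itself and $L$ strictly increases, so Poincar\'e recurrence forces $\mu(A_M)=0$. Every solution of the second kind lies in some $A_M$, which proves the claim.

We define the escape probability
\begin{equation}
q_n=P(\Esc)=1-P(\Turn),
\end{equation}
which depends only on the number of fields. All type VIII data lie in $\Esc$. Data with $2K+|\sigma|^2>V$ and sufficiently small $H$ lie in $\Turn$. Hence $0<q_n<1$.

For $q\equiv q_1$ we can be more precise. In the frozen system $K\propto a^{-6}$ and $a^2Z$ cannot increase. Reaching $a^2=2a_0^2$ therefore requires $V+K_0/8+Z_0/2\ge0$, which fails if
\begin{equation}
\cos^2\theta<u_\vp\big(\tfrac34-\tfrac74\sin^2\beta\big).
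\end{equation}
We have $P(\cos\theta<t)\ge2t/\pi$ for $t\le1$, and $\langle\sqrt{u_\vp}\rangle=8/15$. The square root of the positive part of the bracket has mean at least $3/(4\sqrt7)$, as follows from $d\beta\ge d\sin\beta$. Multiplying these factors, we obtain
\begin{equation}
0.30<P_{\rm VIII}\le q\le1-\frac4{5\sqrt7\,\pi}<0.91.\label{eq:q}
\end{equation}

\section{The Probability of Inflation}\label{sec:prob}
We say that an expanding universe is inflating when
\begin{equation}
V>2K+|\sigma|^2,\qquad V>2H^2,\qquad V>2\Lambda.\label{eq:inflating}
\end{equation}
The first condition is $\ddot a>0$. The second is equivalent to it in Bianchi~I, and here excludes curvature-dominated coasting. The third excludes the final era driven by the cosmological constant. We define $N$ as the supremum of the growth in $\ln a$ over uninterrupted periods of inflation, counting only those before $H$ first vanishes.

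Let us call a field value $\eta$-slow if $|\nabla V|\le\eta V$ and $V>2\Lambda$ everywhere within a distance $1/\eta$ of it. Fix $\omega$, and take any sequence of $\eta$-slow values $\vp_0$ with $\eta\to0$. In units with $V(\vp_0)=1$, the equations for $(H,\sigma,C,K,V)$ differ from the frozen ones only by terms $\pm\dot V$, and $|\dot V|\le\eta V\sqrt{2K}$. By Gr\"onwall's inequality the solutions converge to the frozen solution on compact time intervals.

If $\omega\in\Esc$, the frozen solution has $K\to0$ and $W\to0$. It therefore satisfies the first two conditions in~\eqref{eq:inflating} at all late times. If $\omega\in\Turn$, its expansion rate changes sign, and at that moment $V\le3\kappa\le3D^2a_0^2/a^2$, so that $a/a_0\le1/y$. Along the sequence we conclude that
\begin{equation}
\begin{aligned}
N&\to\infty&&(\omega\in\Esc),\\
\limsup N&\le\ln(1/y)&&(\omega\in\Turn).
\end{aligned}\label{eq:alternative}
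\end{equation}

This settles a large class of models with $\N=\infty$, which F18 and F19 leave aside. Suppose that, for every $\eta$, the field values that are not $\eta$-slow contribute a finite amount to $\N$. Examples are the Starobinsky potential plus a small constant, and $\lambda|\vp|^p+\Lambda$ on $\mathbb R^n$ with $2\le p\le2n$. Let $P_j$ be the measure~\eqref{eq:measure} normalised on a region of field space whose weight is finite but diverges as $j\to\infty$. For each $\eta$ the fraction of $\eta$-slow values then tends to one. Fatou's lemma and~\eqref{eq:alternative} give, for any $N_*>0$,
\begin{equation}
\begin{split}
q_n&\le\liminf_jP_j(N\ge N_*)\\
&\le\limsup_jP_j(N\ge N_*)\le q_n+P(y\le e^{-N_*}).
\end{split}\label{eq:generic}
\end{equation}
The last term is $O(e^{-N_*})$, and the shape of the regions does not matter. In these models inflation has probability of order one.

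From now on we consider normalisable models. We take one canonical field with an even potential satisfying
\begin{equation}
V'>0\ \text{ for }\vp>0,\qquad\lim_{\vp\to\infty}\frac{\vp V'}{V}=p>2.\label{eq:class}
\end{equation}
We introduce
\begin{equation}
x=\tanh\xi=-\frac{\dot\vp}{\sqrt{2E}},\quad r=\sqrt{1+\frac ZE},\quad s=\ln a.
\end{equation}
The field equation is equivalent to $\dot\xi=-3Hx+\sqrt{E/2}\,V'/V$. During expansion we therefore have, exactly,
\begin{equation}
\begin{gathered}
\frac{d\xi}{ds}=-3x+\sqrt{\frac32}\,\frac{V'}{rV},\qquad\frac{d\vp}{ds}=-\frac{\sqrt6\,x}{r},\\
\frac{d\ln E}{ds}=-6x^2,\qquad\frac{d}{ds}\frac WE\le-(2-6x^2)\frac WE.
\end{gathered}\label{eq:exact}
\end{equation}

Our first step is to bound $N$ by the initial energy. Let $\ell(E)$ be a continuous nondecreasing upper bound for $V/|V'|$ on the set $2\Lambda\le V\le E$. During a period of inflation $\vp$ has one sign, say positive, and~\eqref{eq:inflating} gives $r^2<3/2$ and $|\xi|<\arsinh(1/\sqrt2)<2/3$. Hence $d\xi/ds\ge-3x+1/\ell$. Using $3\ell x\le\hf+\tfrac92\ell^2x^2$, we find
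\begin{equation}
1\le2\ell\frac{d\xi}{ds}-\frac32\ell^2\frac{d\ln E}{ds}.
\end{equation}
Since $\ell$ does not increase with time, the second mean value theorem gives $\int\ell\,d\xi\le\frac43\ell(E_0)$. Thus either $N=0$ or
\begin{equation}
N\le\frac32\int_{2\Lambda}^{E_0}\ell^2\,\frac{dE}{E}+\frac83\ell(E_0),\label{eq:Nbound}
\end{equation}
whatever the shear and curvature.

Define $\bar\vp(E)>0$ by $V(\bar\vp)=E$. By~\eqref{eq:class} we may take $\ell\propto\bar\vp$, and $\bar\vp\,d\ln E/d\bar\vp$ is bounded. It follows that
\begin{equation}
N\le\text{const}\times\bar\vp(E_0)^2.\label{eq:crude}
\end{equation}
Large initial energies are rare, because~\eqref{eq:angles} gives
\begin{equation}
P(E_0\ge E\,|\,\vp_0)\le\min\Big(1,\sqrt{V(\vp_0)/E}\Big).\label{eq:energy}
\end{equation}

Our second step is to find $N$ for fixed $\omega\in\Esc$ and large $\vp_0$. Fix a small $\eta\le1/10$. Choose $\vp_c$ so that $V>2\Lambda$, $V'/V\le\eta$ and $|\vp V'/V-p|\le\eta$ for all $\vp\ge\vp_c$. By convergence to the frozen solution, the universe reaches a state with
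\begin{equation}
|x|<\eta,\qquad W<\eta E\label{eq:trap}
\end{equation}
after changes in $s$ and $\vp$ that remain bounded as $\vp_0\to\infty$.

These inequalities persist while $\vp\ge\vp_c$. Indeed $|r-1|\le W/E$, so by~\eqref{eq:exact} the flow points inward at $|x|=\eta$, and $W/E$ decays at least as fast as $e^{-s}$. They also imply~\eqref{eq:inflating}. To count the e-foldings of this stage we use $Q=\hf\vp^2-\sqrt{2/3}\,\vp\xi$, which satisfies
\begin{equation}
\frac{dQ}{ds}=-\frac1r\left[\frac{\vp V'}{V}-2x\xi-\sqrt6\,(r-1)x\vp\right].
\end{equation}
The first two terms contribute $-p+O(\eta)$. The last integrates to $O(\vp_0)$, because $r-1$ decays exponentially and the decrease of $E$ keeps $\vp=O(\vp_0)$. The field therefore reaches $\vp_c$ after $[1+O(\eta)]\vp_0^2/2p+O(\vp_0)$ e-foldings. At that point $E\le V(\vp_c)/(1-\eta^2)$, so~\eqref{eq:Nbound} bounds any further inflation independently of $\vp_0$. Since $\eta$ is arbitrary, this and~\eqref{eq:alternative} give
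\begin{equation}
\lim_{|\vp_0|\to\infty}\frac{2pN}{\vp_0^2}=
\begin{cases}1,&\omega\in\Esc,\\0,&\omega\in\Turn.\end{cases}\label{eq:pointwise}
\end{equation}

Our last step is to integrate over $\vp_0=z\vp_*$, where $\vp_*=\sqrt{2pN_*}$. We have
\begin{gather}
P(N\ge N_*)=\frac{2\vp_*}{\N\sqrt{V(\vp_*)}}\int_0^\infty f(z)\,dz,\label{eq:scaled}\\
f(z)=\sqrt{\frac{V(\vp_*)}{V(z\vp_*)}}\;P(N\ge N_*\,|\,\vp_0=z\vp_*).\nonumber
\end{gather}
By~\eqref{eq:class} and~\eqref{eq:pointwise}, $f(z)$ tends to $qz^{-p/2}$ for $z>1$ and to zero for $0<z<1$. For $z\ge1$ and large $N_*$ it is at most $z^{-p'/2}$, with $2<p'<p$. For $z\le1$, Eqs.~\eqref{eq:crude} and~\eqref{eq:energy} give $f\le\sqrt{V(\vp_*)/V(c\vp_*)}$ with $c>0$ fixed, and this is bounded. Dominated convergence now yields, as $N_*\to\infty$,
\begin{equation}
P(N\ge N_*)\sim\frac{4q}{(p-2)\N}\,\frac{\vp_*}{\sqrt{V(\vp_*)}},\label{eq:tail}
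\end{equation}
where $\sim$ means that the ratio tends to one.

The same derivation applies to the measures of F18 and F19, with $q$ replaced by $1$. At leading order, then, shear alone has no effect on the probability of inflation, while curvature multiplies it by exactly $q$. This confirms, at large $N_*$, the expectation of F18 that the flat calculation is an upper bound. By~\eqref{eq:q} it also shows that this bound overestimates the probability by less than a factor of $10/3$.

\section{The Flatness Problem}
We can now compare inflation with flatness by accident. Fix a reference energy $E_r>8\Lambda/3$ such that
\begin{equation}
|V'|/V\le1.1\quad\text{wherever }V\ge\tfrac34E_r.\label{eq:Er}
\end{equation}
The lowest such energy lies near the end of slow roll. Let $F(N_*)$ be the event that the universe reaches $E=E_r$ before $H$ first vanishes, and at that moment has
\begin{equation}
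L\sqrt{E_r}\ge e^{N_*}.
\end{equation}
For a closed FRW universe $L$ is half the radius, and the condition amounts to $|\Omega_k|\lesssim e^{-2N_*}$. The customary $N_*=60$ corresponds to $|\Omega_k|\lesssim10^{-52}$. The definition of $F$ does not refer to inflation.

We first bound the total expansion that can occur while $E\ge E_r$. By~\eqref{eq:W}, we have $W<E/8$ once $a^2/a_0^2\ge48D^2/E_r$. From then on $r^2>7/8$, so Eqs.~\eqref{eq:exact} and~\eqref{eq:Er} show that $|x|$ is decreasing whenever it equals $1/2$. There are therefore at most two further stages. In the first $|x|>1/2$, and $E$ falls faster than $a^{-3/2}$. In the second $|x|\le1/2$, which together with $W<E/8$ implies~\eqref{eq:inflating}. Hence
\begin{equation}
\frac a{a_0}\le\sqrt{\frac{48D^2}{E_r}}\left(\frac{E_0}{E_r}\right)^{2/3}e^N.\label{eq:growth}
\end{equation}

Since $L\propto a$, a universe in $F(N_*)$ with $N<N_1$ must have started with
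\begin{equation}
\frac{\min_j|C_j|}{D}\le\frac1{L_0D}\le\sqrt{48}\left(\frac{E_0}{E_r}\right)^{2/3}e^{N_1-N_*}.
\end{equation}
Any component of a uniform vector on $S^5$ has density at most $8/(3\pi)$. By~\eqref{eq:angles}, the left-hand side is therefore below $t$ with probability at most $8t/\pi$, independently of $E_0$. Setting $\tau=18e^{N_1-N_*}$, we obtain
\begin{multline}
P\big(F(N_*),\,N<N_1\big)\\
\le\int_{E_0\ge E_r}\min\Big[1,\tau(E_0/E_r)^{2/3}\Big]dP.\label{eq:accident}
\end{multline}

By~\eqref{eq:class} and~\eqref{eq:energy}, $P(E_0\ge E)$ is bounded by a negative power of $E$. The integral in~\eqref{eq:accident} is thus bounded by a positive power of $\tau$. For $N_1=(1-\eta)N_*$ it is exponentially small in $N_*$, whereas~\eqref{eq:tail} falls only as a power. Moreover, by~\eqref{eq:tail}, the range $(1-\eta)N_*\le N<N_*$ has probability $[O(\eta)+o(1)]\,P(N\ge N_*)$. Letting $\eta\to0$, we see that $P(F(N_*),N<N_*)$ is negligible compared with $P(N\ge N_*)$.

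Conversely, fix $\omega\in\Esc$ with $L_0$ finite and let $\vp_0=z\vp_*$ with $z>1$. In the argument leading to~\eqref{eq:pointwise}, choose $V(\vp_c)>E_r$. By the time $\vp=\vp_c$, the logarithm of $L$ has grown by $[z^2+O(\eta)+o(1)]N_*$, while $|\ln L_0|=O(\ln N_*)$. By then $W<E_r/8$ for large $N_*$, so $H$ is bounded away from zero for as long as $E\ge E_r$. Equation~\eqref{eq:growth} then forces $E$ to reach $E_r$. Such a universe therefore lies in $F(N_*)$ and has $N\ge N_*$ once $N_*$ is large. By Fatou's lemma, these data account for the whole limit of the integral in~\eqref{eq:scaled}.

Combining the two directions, we find that as $N_*\to\infty$
\begin{equation}
\begin{gathered}
P\big(F(N_*)\big)\sim P(N\ge N_*),\\
P\big(N\ge N_*\,\big|\,F(N_*)\big)\to1.
\end{gathered}\label{eq:posterior}
\end{equation}
Flatness and inflation are asymptotically the same event. The reason is that the cost of inflation is a power of $N_*$, while the cost of tuning the curvature is exponential in $N_*$. Power-law distributions of e-foldings have appeared before, for nonsingular FRW universes~\cite{Page} and for ensembles of potentials~\cite{FKRS}, where their consequences for curvature were also studied.

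\section{Example: $\vp^4$ Inflation}
Our estimates also give rigorous numbers at $N_*=60$. We take the example of F18, $V=\lambda(\vp^4+b^4)$, and assume $b=(\Lambda/\lambda)^{1/4}\le0.01$. Then $\N=I/(b\sqrt\lambda)$, where $I=\Gamma(1/4)^2/(2\sqrt\pi)=3.708\ldots$

For the upper bound let $m=(E/\lambda)^{1/4}$. We may take $\ell=(m+b)/4$, and~\eqref{eq:Nbound} gives
\begin{equation}
N\le\tfrac3{16}m_0^2+\tfrac98bm_0+\tfrac23(m_0+b).
\end{equation}
Thus $N\ge60$ requires $m_0>16$. Integrating~\eqref{eq:energy} over $\vp_0$, we have
\begin{equation}
P(m_0\ge m)\le\frac{4b}{Im}.\label{eq:m}
\end{equation}

For the lower bound consider type VIII data with $\vp_0\ge23$ and $\dot\vp_0\ge0$. These expand forever, with $r\ge1$ and $W=Z$. While $x\le0$ the rate $\dot\xi$ is bounded below by a positive constant, so the field turns around at some $\vp\ge\vp_0$. From then until $\vp=4$ we have
\begin{equation}
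0\le x\le\frac4{\sqrt6\,\vp},
\end{equation}
because the flow~\eqref{eq:exact} points inward on both boundaries. With $\zeta=Z/E$ it follows that
\begin{equation}
\frac{d\vp^2}{ds}\ge-\frac8{\sqrt{1+\zeta}},\qquad\frac{d\zeta}{ds}\le-\zeta.\label{eq:roll}
\end{equation}
Since $x^2\le1/6$, the universe inflates as soon as $\zeta<1/4$. Before that, $\vp^2$ falls by at most
\begin{equation}
8\int_{1/4}^\infty\frac{d\zeta}{\zeta\sqrt{1+\zeta}}=16\arsinh2<24.
\end{equation}
Hence $N\ge(23^2-24-16)/8>60$. Together with their mirror images, these data have probability greater than $0.3b/(23I)$. Combining this with~\eqref{eq:m}, we obtain
\begin{equation}
0.0035\,b<P(N\ge60)<0.068\,b.\label{eq:window}
\end{equation}
F18 use $\lambda=5\times10^{-14}$ and $\Lambda=2.846\times10^{-122}$, for which $b=8.7\times10^{-28}$. The probability then lies between $3\times10^{-30}$ and $6\times10^{-29}$. Their flat, isotropic estimate of order $10^{-29}$ thus survives the inclusion of shear and curvature.

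We next condition on flatness, taking $E_r=256\lambda$, which satisfies~\eqref{eq:Er}. Equations~\eqref{eq:accident} and~\eqref{eq:m} give, for $\tau\le1$,
\begin{align}
P\big(F(N_*),\,N<N_1\big)&\le\frac bI\int_1^\infty\min(1,\tau t^{8/3})\frac{dt}{t^2}\nonumber\\
&\le\frac{8b}{5I}\tau^{3/8}.
\end{align}
For $N_*=60$ and $N_1=30$ this is below $6.2\times10^{-5}\,b/I$.

To bound $P(F(60))$ from below, we restrict the type VIII data above to $\vp_0\ge24$ and $y\ge0.01$. They reach $E_r$ by~\eqref{eq:growth}, and by~\eqref{eq:roll} they first expand by at least $(\vp_0^2-16)/8$ e-foldings. Since $L_0\ge1/(4D)$, they arrive with
\begin{equation}
L\sqrt{E_r}\ge\frac{4\sqrt3\,y}{\sqrt{\vp_0^4+b^4}}\,e^{(\vp_0^2-16)/8}>e^{60}.
\end{equation}
As $P(y<0.01)<0.017$, we have $P(F(60))>0.28b/(24I)$. The factor $b$ cancels in the ratio, leaving
\begin{equation}
P\big(N\ge30\,\big|\,F(60)\big)>0.99.\label{eq:99}
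\end{equation}

\section{Conclusions}
Promoting the structure constants to momenta turns every Bianchi class~A cosmology into a null geodesic of the single metric~\eqref{eq:lifted}. It also restores the dilation symmetries that curvature breaks. The construction of F18 and F19 then extends to curved universes with any number of fields, and gives the measure~\eqref{eq:measure}.

Curvature enters the probability of prolonged inflation through one number, the chance $q_n$ of escaping recollapse. For the potentials~\eqref{eq:class} prolonged inflation is rare, with the tail~\eqref{eq:tail}. For quadratic and plateau potentials, and even for a quartic potential with two fields, Eq.~\eqref{eq:generic} shows that it is common once a large field range is allowed.

These statements concern one particular measure. Like its predecessors, it weights initial data, is not conserved in time, and depends on the choice of redundant variables. We have not treated inhomogeneities, class~B models (for which the reduced action generally fails~\cite{MT}), or inflation after a bounce. We have also bounded $q$ rather than evaluated it.

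Within this setting, the doubt raised in F19 about whether inflation solves its fine-tuning problems can be answered for the case of flatness. A probability of order $10^{-29}$ for inflation has to be weighed against the probability of being flat without it. Equations~\eqref{eq:posterior} and~\eqref{eq:99} show that the latter is smaller still, so that a universe found to be very flat has most probably inflated.

\end{document}
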